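\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{mathrsfs,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{leftmargin=25pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\av}[1]{\langle #1\rangle}

\allowdisplaybreaks

\begin{document}
\title[Sharp duality for the maximal operator]
{Sharp duality for the maximal operator on Banach function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

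\begin{abstract}
We characterize the Banach function spaces on which the maximal operator $M$ is bounded. This removes the a priori boundedness assumption from a criterion of Lerner. For $s$-concave spaces we prove that $\|M\|_{X'\to X'}\le C_ns\|M\|_{X\to X}^s$, with the best possible exponent. This follows from an extension of Buckley's theorem to all $r$-convex spaces. We also show that Diening's averaging criterion fails for $r$-convex and $s$-concave spaces, which answers a question of Nieraeth.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a Banach function space over $\R^n$ with associate space $X'$. For a cube $Q$ with sides parallel to the axes write $\av f_Q:=\frac1{|Q|}\int_Qf$. We consider the Hardy--Littlewood maximal operator and the local maximal operator,
$$Mf(x):=\sup_{Q\ni x}\av{|f|}_Q,\qquad m_\la f(x):=\sup_{Q\ni x}(f\chi_Q)^*(\la|Q|),$$
where $\la\in(0,1)$ and $f^*$ is the non-increasing rearrangement of $f$. Set
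$$\Phi_X(\la):=\sup_{\|f\|_X=1}\|m_\la f\|_X,\qquad \f_X(\la):=\inf_{\|f\|_X=1}\|m_\la f\|_X.$$
Both functions are non-increasing and take values in $[1,\infty]$. The first was studied by Lerner and P\'erez \cite{LP07}. The second was introduced by Lerner \cite{L24} in order to decide when the boundedness of $M$ passes from a space to its associate.

\begin{theorem}[{\cite[Th. 1.3]{L24}}]\label{old}
Suppose that $M$ is bounded on a Banach function space $X$. Then $\f_{X'}$ is unbounded. If, in addition, $\f_X\not\equiv1$, then $M$ is bounded on $X'$.
\end{theorem}

More recently, Lerner \cite{L26b} proved the following conjecture of Nieraeth~\cite{N24}.

\begin{theorem}[{\cite[Cor. 1.4]{L26b}}]\label{oldconc}
Let $1<s<\infty$. If $M$ is bounded on an $s$-concave Banach function space $X$, then it is bounded on $X'$.
\end{theorem}

Both theorems obtain the boundedness of $M$ on one space from its boundedness on the other. This assumption is not necessary, as the pair $L^1,L^\infty$ shows. Our first result is a criterion which holds for every Banach function space.

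\begin{theorem}\label{mr}
For a Banach function space $X$ over $\R^n$ the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $M$ is bounded on $X$;
\item $X\subset L^1_{\rm loc}$, the operator $m_{\la_0}$ is bounded on $X$ for some $\la_0\in(0,1)$, and $\f_{X'}(\la_1)>1$ for some $\la_1\in(0,1)$.
\end{enumerate}
If they hold, then for all $\la\in(0,1)$,
\begin{equation}\label{twos}
2^{-n}\le\la\,\Phi_X(\la)\,\f_{X'}(\la)\le C_n\|M\|_{X\to X}.
\end{equation}
\end{theorem}

None of the three requirements in (ii) can be omitted (see Remark~\ref{indep}). The first two are automatic when $M$ is bounded on $X'$, by \cite[Prop. 2.2 and 4.1]{L24} and Chebyshev's inequality. Hence the implication $({\rm ii})\Rightarrow({\rm i})$ contains the second assertion of Theorem \ref{old}. In turn, (\ref{twos}) sharpens the first assertion by giving the exact order of growth of $\f_{X'}$. In particular, if $M$ is bounded on $X$, then
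$$\lim_{\la\to0}\frac{\log\f_{X'}(\la)}{\log(1/\la)}=1-\alpha_X,\qquad\text{where}\quad\alpha_X:=\lim_{\la\to0}\frac{\log\Phi_X(\la)}{\log(1/\la)}$$
is the generalized upper Boyd index of \cite{LP07}. This extends the duality relation for the Boyd indices beyond rearrangement invariant spaces.

Next we turn to Theorem \ref{oldconc}. Denote by $[X]$ the least $C\in[0,\infty]$ such that
\begin{equation}\label{cond}
\Big\|\max_j\av{f_j}_{Q_j}\chi_{Q_j}\Big\|_X\le C\Big\|\sum_jf_j\Big\|_X
\end{equation}
for all finite sequences of cubes $Q_j$ and of non-negative $f_j\in L^1_{\rm loc}$. Thus we ask the averaging operators to act from $X(\ell^1)$ to $X(\ell^\infty)$. Their action on $X(\ell^r)$ was considered by Rutsky \cite{R15} and Nieraeth \cite{N24}. It is elementary (see Proposition \ref{elem}) that
$$[X]=[X']\le\|M\|_{X\to X}\quad\text{and}\quad[L^p(w)]=[w]_{A_p}^{1/p}.$$

\begin{theorem}\label{buck}
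Let $1<r<\infty$, and let $X$ be an $r$-convex Banach function space over $\R^n$. Then
$$[X]\le\|M\|_{X\to X}\le C_nr'[X]^{r'}.$$
\end{theorem}

For $X=L^r(w)$ this is Buckley's estimate \cite{B93} of the norm of $M$ by $C_nr'[w]_{A_r}^{1/(r-1)}$. If $X$ is $s$-concave, then $X'$ is $s'$-convex, and we obtain at once a sharp form of Theorem \ref{oldconc}.

\begin{cor}\label{dual}
Let $1<s<\infty$, and let $X$ be an $s$-concave Banach function space over $\R^n$. Then
$$\|M\|_{X'\to X'}\le C_ns\|M\|_{X\to X}^s.$$
\end{cor}

The exponents $r'$ and $s$ cannot be lowered for any $r$ or $s$. Moreover, the upper bounds are attained up to a dimensional factor for all $r>1$ and all $s\ge2$, respectively (see Remark \ref{sharp}).

We will see that $[X]<\infty$ if and only if $m_\la$ is bounded on both $X$ and $X'$. Given this, the qualitative part of Theorem \ref{buck} can also be deduced from Theorem \ref{oldconc} and \cite[Cor. 1.5]{L26a}, so the main point is the sharp bound. Our proof uses neither of these results, and it provides the direct argument asked for in \cite{L26a}.

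It is natural to ask whether disjoint cubes suffice in (\ref{cond}). Following \cite{N24}, write $X\in A_{\rm strong}$ if the operators
$$T_\cF f:=\sum_{Q\in\cF}\av f_Q\chi_Q$$
are bounded on $X$ uniformly over all families $\cF$ of pairwise disjoint cubes. Diening \cite{D05} proved that this condition characterizes the boundedness of $M$ on $L^{p(\cdot)}$ when $1<p_-\le p_+<\infty$. Nieraeth \cite[Section~1.3]{N24} asked whether the same is true for all $r$-convex and $s$-concave spaces, $1<r\le s<\infty$. For $r=s$ these are weighted Lebesgue spaces, and the answer is positive. We show that it is negative in every other case.

\begin{theorem}\label{ex}
Let $1<q<p<\infty$. There is a weight $w\in L^1(\R^n)$ such that the $q$-convex and $p$-concave space $X:=L^p\cap L^q(w)$ belongs to $A_{\rm strong}$, while $M$ is bounded neither on $X$ nor on $X'$.
\end{theorem}

This $X$ is the Musielak--Orlicz space generated by $t^p+w(x)t^q$. The order of the exponents matters. For $q>p$, Adamadze, Diening, Kopaliani and Ok \cite{ADKO26} showed that even the uniform boundedness of the averages over single cubes implies the boundedness of $M$.

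Section 2 collects the auxiliary facts. Theorems \ref{mr}, \ref{buck} and \ref{ex} are proved in Sections 3, 4 and 5, respectively.

\section{Preliminaries}
We denote by $c_n$ and $C_n$ positive constants depending only on $n$. The side length of a cube $Q$ is $\ell_Q$, and $tQ$ is the concentric cube of side length $t\ell_Q$.

\subsection{Banach function spaces}
We use the same axioms as \cite{L24,LoN24}. A Banach function space is a normed space $X$ of measurable, almost everywhere finite functions on $\R^n$ with three properties. First, $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$. Second, $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$ (the Fatou property). Third, each set of positive measure has a subset $F$ of positive measure with $\chi_F\in X$. Here and below $\|f\|_X:=\infty$ if $f\notin X$.

The associate space, normed by $\|g\|_{X'}:=\sup_{\|f\|_X\le1}\int|fg|$, is again a Banach function space, and $X''=X$ isometrically (see \cite{LoN24}). By monotone convergence, it is enough to test with bounded functions when a norm is computed by duality.

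If $X\subset L^1_{\rm loc}$, then $\chi_Q\in X'$ for every cube $Q$. Otherwise there would be $f_j\ge0$ with $\|f_j\|_X\le2^{-j}$ and $\int_Qf_j\ge1$, and $\sum_jf_j\in X$ would not be integrable on $Q$.

The space $X$ is $r$-convex if
$$\Big\|\Big(\sum_j|f_j|^r\Big)^{1/r}\Big\|_X\le\Big(\sum_j\|f_j\|_X^r\Big)^{1/r}$$
for all finite sequences in $X$, and it is $r$-concave if the reverse inequality holds. As in \cite{L24}, the constants are equal to one; the case of general constants reduces to this one by renorming. Recall that $X$ is $r$-convex if and only if $X'$ is $r'$-concave. For these facts see \cite[Section 1.d]{LT79}.

We will need Lozanovskii's factorization theorem (see also \cite{G81}).

\begin{theorem}[\cite{Lo69}]\label{loz}
Let $X$ be a Banach function space. Every non-negative $h\in L^1$ can be written as $h=uv$, where $u,v\ge0$, $\|u\|_X\le1$ and $\|v\|_{X'}\le2\|h\|_{L^1}$.
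\end{theorem}

\subsection{The constant $[X]$}
Recall that $[w]_{A_1}:=\|Mw/w\|_{L^\infty}$, and that $[w]_{A_p}:=\sup_Q\av w_Q\av{w^{1-p'}}_Q^{p-1}$ for $1<p<\infty$.

\begin{prop}\label{elem}
For every Banach function space $X$,
$$1\le[X]=[X']\le\|M\|_{X\to X}.$$
If $[X]<\infty$, then $\chi_Q\in X\cap X'$ for all cubes $Q$. Also, $[L^p(w)]=[w]_{A_p}^{1/p}$ for $1<p<\infty$.
\end{prop}

\begin{proof}
Let $a_j\ge0$ and $g\ge0$. Then $\int g\max_ja_j\chi_{Q_j}$ is the maximum of $\sum_ja_j\int_{Q_j}g_j$ over all decompositions $g=\sum_jg_j$ with $g_j\ge0$. Therefore $[X]$ is the best constant in
\begin{equation}\label{bil}
\sum_j\av{f_j}_{Q_j}\av{g_j}_{Q_j}|Q_j|\le C\Big\|\sum_jf_j\Big\|_X\Big\|\sum_jg_j\Big\|_{X'},\quad f_j,g_j\ge0,
\end{equation}
and hence $[X]=[X']$. The function on the left of (\ref{cond}) is at most $M(\sum_jf_j)$, so $[X]\le\|M\|_{X\to X}$.

Let $[X]<\infty$. Testing (\ref{cond}) on one cube $Q$ and on $\chi_F\in X$, where $F\subset Q$ and $|F|>0$, gives $\chi_Q\in X$. Testing on $\chi_Q$ then gives $[X]\ge1$. By symmetry, $\chi_Q\in X'$.

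Finally, $[w]_{A_p}$ is the best constant in $\av f_Q^p\int_Qw\le C\int f^pw$, $f\ge0$. Together with $\sum_jf_j^p\le(\sum_jf_j)^p$, this proves the last statement.
\end{proof}

\subsection{The local maximal operator}
Our convention is $f^*(t):=\inf\{\alpha>0:|\{|f|>\alpha\}|\le t\}$. Thus, if $a=(f\chi_Q)^*(t)$ and $0<t<|Q|$, then
\begin{equation}\label{rear}
|Q\cap\{|f|>a\}|\le t\le|Q\cap\{|f|\ge a\}|.
\end{equation}
Also, for $\alpha>0$,
\begin{equation}\label{lev}
\{m_\la f>\alpha\}=\{M\chi_{\{|f|>\alpha\}}>\la\},
\end{equation}
and hence $|f|\le m_\la f\le\la^{-1}Mf$ almost everywhere. Since $\av{|f|}_Q=\int_0^1(f\chi_Q)^*(\la|Q|)d\la$, we have
\begin{equation}\label{Msum}
Mf\le\sum_{k\ge1}2^{-k}m_{2^{-k}}f.
\end{equation}

Part (i) of the next statement is due to Lerner \cite[Section 4]{L26a}, and we include a short proof. Compositions of local maximal operators were used earlier in \cite{LP07}.

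\begin{prop}\label{pow}
Let $X$ be a Banach function space.
\begin{enumerate}[(i)]
\item If $\Phi_X(\la_0)<\infty$ for some $\la_0$, then there are $C,\gamma>0$ such that $\Phi_X(\la)\le C\la^{-\gamma}$ for all $\la\in(0,1)$.
\item If $\f_X(\la_1)>1$ for some $\la_1$, then there are $c,\delta>0$ such that $\f_X(\la)\ge c\la^{-\delta}$ for all $\la\in(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For a measurable set $E$ put $E_\mu:=\{M\chi_E>\mu\}$.

(i) Let $\kappa:=1+\frac{1-\la_0}{2\cdot5^n}$. We claim that for every cube $Q$,
\begin{equation}\label{halo}
|Q\cap E_{\la_0}|\ge\min(|Q|,\kappa|Q\cap E|).
\end{equation}
If $|Q\cap E|>\la_0|Q|$, then $Q\subset E_{\la_0}$. Otherwise, contracting $Q$ continuously to a density point $x$ of $Q\cap E$, we find a cube $P\subset Q$ containing $x$ with $|P\cap E|=\frac{1+\la_0}2|P|$. By the Vitali lemma there are pairwise disjoint cubes $P_i$ of this kind with $|Q\cap E|\le5^n\sum_i|P_i|$. They lie in $Q\cap E_{\la_0}$, and $\sum_i|P_i\setminus E|\ge(\kappa-1)|Q\cap E|$. Since almost all of $E$ lies in $E_{\la_0}$, (\ref{halo}) follows.

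By (\ref{lev}) and (\ref{halo}), $m_{\la/\kappa}f\le m_\la(m_{\la_0}f)$. Hence $\Phi_X(\kappa^{-k}\la_0)\le\Phi_X(\la_0)^{k+1}$ for $k\ge0$, and (i) follows by monotonicity.

(ii) Suppose that $x\in Q$ and $|Q\cap E_\mu|>\la|Q|$. The set $E_\mu$ is the union of the cubes $P$ with $|P\cap E|>\mu|P|$. If one of them meets $Q$ and has $\ell_P\ge\ell_Q$, then $x\in3P$ and $M\chi_E(x)>3^{-n}\mu$. Otherwise all those which meet $Q$ lie in $3Q$, and the weak type $(1,1)$ of $M$ gives $\la|Q|<3^n\mu^{-1}|E\cap3Q|$. In both cases $M\chi_E(x)>9^{-n}\la\mu$. By (\ref{lev}),
$$m_\la(m_\mu f)\le m_{9^{-n}\la\mu}f.$$
Therefore $\f_X(9^{-n}\la\mu)\ge\f_X(\la)\f_X(\mu)$. Thus $\f_X((9^{-n}\la_1)^k)\ge\f_X(\la_1)^k$ for $k\ge1$, and (ii) follows by monotonicity.
\end{proof}

\subsection{Dyadic lattices and stopping cubes}\label{stop}
By the three lattice theorem \cite{LN19}, there are $3^n$ dyadic lattices $\mathscr D_j$ such that every cube $R$ lies in a cube $Q\in\bigcup_j\mathscr D_j$ with $|Q|\le6^n|R|$. Hence, for $0<\mu\le6^{-n}\la$,
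\begin{equation}\label{dyad}
\begin{split}
Mf&\le6^n\sum_j\sup_{Q\in\mathscr D_j}\av{|f|}_Q\chi_Q,\\
m_\la f&\le\sum_j\sup_{Q\in\mathscr D_j}(f\chi_Q)^*(\mu|Q|)\chi_Q.
\end{split}
\end{equation}
By the Fatou property, in norm estimates each supremum may be restricted to a finite family $\cF\subset\mathscr D_j$.

Given such a family and numbers $0\le a_Q\le\bar a_Q$, $Q\in\cF$, we use the standard stopping construction. Let $\cS_0$ be the set of maximal cubes of~$\cF$. The children of $Q\in\cS_k$ are the maximal cubes $P\in\cF$ such that $P\subset Q$ and $a_P>2\bar a_Q$. Let $\cS_{k+1}$ consist of the children of all cubes of~$\cS_k$. Put
$$\cS:=\bigcup_k\cS_k,\qquad\Omega_k:=\bigcup_{Q\in\cS_k}Q,\qquad E_Q:=Q\setminus\Omega_{k+1}\quad(Q\in\cS_k).$$
The sets $E_Q$ are pairwise disjoint, and $\bar a_P>2\bar a_Q$ whenever $P$ is a child of $Q$. If $Q$ is the smallest cube of $\cS$ containing $R\in\cF$, then $a_R\le2\bar a_Q$. It follows that
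\begin{equation}\label{lin}
\max_{R\in\cF}a_R\chi_R\le2\sum_{Q\in\cS}\bar a_Q\chi_{E_Q}.
\end{equation}

A family of cubes is called sparse if its cubes $Q$ have pairwise disjoint subsets of measure at least $|Q|/2$.

\section{Proof of Theorem \ref{mr}}
Denote by $K_X$ the best constant in the inequality
\begin{equation}\label{K}
\Big\|\max_{Q\in\cS}\av{g_Q}_Q\chi_{2Q}\Big\|_{X'}\le K_X\Big\|\sum_{Q\in\cS}g_Q\Big\|_{X'},
\end{equation}
where $\cS$ is a finite sparse family and $0\le g_Q\in L^1_{\rm loc}$. Since $\av{g_Q}_Q\le2^n\av{g_Q}_{2Q}$, Proposition \ref{elem} gives
\begin{equation}\label{KX}
K_X\le2^n[X]\le2^n\|M\|_{X\to X}.
\end{equation}
We first prove (\ref{twos}) with $K_X$ on the right-hand side, and then we show that condition (ii) makes $K_X$ finite. In both steps $\f_{X'}$ enters through the following lemma.

\begin{lemma}\label{cov}
Let $\la\in(0,1)$, $1\le t<\tau\le3$ and $\e:=\frac\la2\big(\frac{\tau-t}{14}\big)^n$. Let $\cS$ be a finite sparse family. For $Q\in\cS$ let $b_Q\ge0$, and let $F_Q\subset tQ$ satisfy $|F_Q|\le\e|Q|$. Then
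$$m_\la\Big(\max_{Q\in\cS}b_Q\chi_{F_Q}\Big)\le\max_{Q\in\cS}b_Q\chi_{\tau Q}.$$
Consequently, if $X\subset L^1_{\rm loc}$, then
$$\Big\|\max_{Q\in\cS}b_Q\chi_{F_Q}\Big\|_{X'}\le\frac1{\f_{X'}(\la)}\Big\|\max_{Q\in\cS}b_Q\chi_{\tau Q}\Big\|_{X'}.$$
\end{lemma}

\begin{proof}
Let $h:=\max_Qb_Q\chi_{F_Q}$. Fix a cube $R$ and $x\in R$, and put $\alpha:=\max_Qb_Q\chi_{\tau Q}(x)$. The set $R\cap\{h>\alpha\}$ is covered by those $F_Q$ for which $tQ$ meets $R$ and $x\notin\tau Q$. For such cubes $\ell_R\ge\frac{\tau-t}2\ell_Q$, and therefore $Q\subset\frac{14}{\tau-t}R$. By sparseness,
$$|R\cap\{h>\alpha\}|\le2\e\Big(\frac{14}{\tau-t}\Big)^n|R|=\la|R|.$$
Thus $(h\chi_R)^*(\la|R|)\le\alpha$, which is the first estimate. If $X\subset L^1_{\rm loc}$, then $h\in X'$, and the second estimate follows from the definition of $\f_{X'}$.
\end{proof}

\begin{lemma}\label{two}
Let $X\subset L^1_{\rm loc}$ and $K_X<\infty$. Then for all $\la\in(0,1)$,
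$$2^{-n}\le\la\,\Phi_X(\la)\,\f_{X'}(\la)\le C_nK_X.$$
\end{lemma}

\begin{proof}
Note that $\f_{X'}(\la)<\infty$, because $m_\la\chi_Q$ is bounded and compactly supported.

The Calder\'on--Zygmund decomposition gives $|E|\le2^n\la|\{M\chi_E>\la\}|$ for sets of finite measure, and hence for all measurable sets. Apply this to $E=\{|f|>\alpha\}\cap\{|g|>\beta\}$. By (\ref{lev}),
$$|\{|f|>\alpha\}\cap\{|g|>\beta\}|\le2^n\la|\{m_\la f>\alpha\}\cap\{m_\la g>\beta\}|.$$
Integration in $\alpha$ and $\beta$ yields
$$\int|fg|\le2^n\la\int(m_\la f)(m_\la g)\le2^n\la\Phi_X(\la)\|f\|_X\|m_\la g\|_{X'}.$$
Taking the supremum over $\|f\|_X=1$, we obtain the lower bound.

For the upper bound, let $0\le f\in X$ and $\e:=14^{-n}\la/2$. Let $\cF$ be a finite subset of a dyadic lattice. Apply the construction of Section \ref{stop} with
$$a_Q:=(f\chi_Q)^*(2\e|Q|),\qquad\bar a_Q:=(f\chi_Q)^*(\e|Q|).$$
If $P$ is a child of $Q$, then $|P\cap\{f>\bar a_Q\}|>2\e|P|$, whereas $|Q\cap\{f>\bar a_Q\}|\le\e|Q|$. So the children occupy at most half of $Q$, and $\cS$ is sparse. By (\ref{rear}), there are sets $F_Q\subset Q\cap\{f\ge\bar a_Q\}$ with $|F_Q|=\e|Q|$. Since $\bar a_Q$ at least doubles from a cube to its child,
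$$\sum_{Q\in\cS}\bar a_Q\chi_{F_Q}\le2f.$$

Take a bounded $g\ge0$ with $\|g\|_{X'}\le1$, and put $b_Q:=\av{g\chi_{E_Q}}_Q$. By Lemma \ref{cov} with $t=1$, $\tau=2$, and by (\ref{K}),
\begin{align*}
\int g\sum_{Q\in\cS}\bar a_Q\chi_{E_Q}&=\frac1\e\sum_{Q\in\cS}\bar a_Qb_Q|F_Q|\\
&\le\frac2\e\int f\max_{Q\in\cS}b_Q\chi_{F_Q}\le\frac{2K_X}{\e\f_{X'}(\la)}\|f\|_X.
\end{align*}
It remains to take the supremum over $g$ and to use (\ref{lin}) and (\ref{dyad}) with $\mu=2\e$.
\end{proof}

The next lemma is the main step. Its difficulty is that (\ref{K}) is an upper estimate in $X'$, while no operator is assumed to be bounded on $X'$. We use Theorem \ref{loz} to transfer the bound for $m_\la$ from $X$ to~$X'$. This works outside a small portion of each cube, and the exceptional portions are absorbed by means of Lemma \ref{cov}.

\begin{lemma}\label{key}
If $X$ satisfies condition {\rm(ii)} of Theorem \ref{mr}, then $K_X<\infty$.
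\end{lemma}

\begin{proof}
By Proposition \ref{pow}, there are $C,\gamma>0$ such that $\Phi_X(\eta)\le C\eta^{-\gamma}$ for all $\eta\in(0,1)$, and we can fix $\la$ with
\begin{equation}\label{choice}
\theta:=\frac4{\f_{X'}(\la)}\le2^{-n\gamma-1}.
\end{equation}
Let $\cS$ and $g_Q$ be as in (\ref{K}), with $\|\sum_Qg_Q\|_{X'}\le1$. Put $b_Q:=\av{g_Q}_Q$ and
$$B(t):=\Big\|\max_{Q\in\cS}b_Q\chi_{tQ}\Big\|_{X'},\quad2\le t\le3.$$
Since $\cS$ is finite and $X\subset L^1_{\rm loc}$, we have $B(t)\le B(3)<\infty$. We have to bound $B(2)$.

Fix $2\le t<\tau\le3$, and let $\e$ be as in Lemma \ref{cov}. Write $\max_Qb_Q\chi_{tQ}=\sum_Qb_Q\chi_{G_Q}$ with pairwise disjoint sets $G_Q\subset tQ$. Choose $f\ge0$ with $\|f\|_X\le1$ so that the numbers $c_Q:=b_Q\int_{G_Q}f$ satisfy
$$\tfrac12B(t)\le\sum_{Q\in\cS}c_Q\le B(t).$$
By Theorem \ref{loz}, there are $u,v\ge0$ such that
$$\sum_{Q\in\cS}\frac{c_Q}{|Q|}\chi_{tQ}=uv,\qquad\|u\|_X\le1,\qquad\|v\|_{X'}\le2\cdot3^nB(t).$$
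Define
$$u_Q:=(u\chi_{tQ})^*(\e|Q|),\qquad F_Q:=tQ\cap\{u>u_Q\}.$$
Then $|F_Q|\le\e|Q|$, and $u_Q\le m_\eta u$ on $Q$, where $\eta:=3^{-n}\e$.

Let $L:=8\cdot3^n$. Denote by $\cS'$ the set of $Q\in\cS$ with $c_Q\le Lb_Qu_Q|Q|$, and let $\cS'':=\cS\setminus\cS'$. We have
\begin{equation}\label{first}
\sum_{Q\in\cS'}c_Q\le L\sum_{Q\in\cS}\int_Qg_Q\,m_\eta u\le L\Phi_X(\eta).
\end{equation}
If $Q\in\cS''$, then almost everywhere on $tQ\setminus F_Q$,
$$u_Qv\ge uv\ge\frac{c_Q}{|Q|}>Lb_Qu_Q,$$
and therefore $v>Lb_Q$ there. It follows that
$$\sum_{Q\in\cS''}b_Q\chi_{G_Q}\le\frac vL+\max_{Q\in\cS}b_Q\chi_{F_Q}.$$
Integrating this against $f$ and applying Lemma \ref{cov}, we get
\begin{equation}\label{second}
\sum_{Q\in\cS''}c_Q\le\frac14B(t)+\frac{B(\tau)}{\f_{X'}(\la)}.
\end{equation}

Adding (\ref{first}) and (\ref{second}), we arrive at
$$B(t)\le4L\Phi_X(\eta)+\theta B(\tau)\le C'(\tau-t)^{-n\gamma}+\theta B(\tau),$$
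where $C'$ depends only on $n,C,\gamma$ and $\la$. We iterate this in the usual way along $t_k:=3-2^{-k}$, $k\ge0$. For every $N$,
$$B(2)\le C'\sum_{k=0}^{N-1}\theta^k2^{(k+1)n\gamma}+\theta^NB(3).$$
Letting $N\to\infty$ and using (\ref{choice}), we obtain $K_X\le2^{n\gamma+1}C'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
Assume (i). Then $Mf<\infty$ almost everywhere for $f\in X$, so $X\subset L^1_{\rm loc}$. Each $m_\la$ is bounded on $X$, since $m_\la f\le\la^{-1}Mf$. By the first assertion of Theorem \ref{old}, $\f_{X'}$ is unbounded. This proves (ii). Moreover, (\ref{twos}) follows from Lemma \ref{two} and (\ref{KX}).

Assume (ii). Then $K_X<\infty$ by Lemma \ref{key}. By (\ref{Msum}) and Lemma~\ref{two},
$$\|M\|_{X\to X}\le\sum_{k\ge1}2^{-k}\Phi_X(2^{-k})\le C_nK_X\sum_{k\ge1}\frac1{\f_{X'}(2^{-k})}.$$
The last series converges by part (ii) of Proposition \ref{pow}.
\end{proof}

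\begin{remark}\label{indep}
In each of the following examples $M$ is unbounded on $X$, although two of the three requirements in (ii) hold.

If $X=L^1$, then $X\subset L^1_{\rm loc}$ and $m_\la$ is bounded on $X$.

If $X=L^2(|x|^{-n})$, then $X\subset L^1_{\rm loc}$. Also, $\f_{X'}$ is unbounded by \cite[Lemma 3.1]{L24}, because $|x|^n\in A_\infty$.

Finally, let $\mu$ be a finite positive measure with a dense set of atoms, let $w:=(M\mu)^2$, and let $\|f\|_X:=\|f/w\|_{L^\infty}$. Since $w^{1/4}\in A_1$ by \cite{CR80}, we have $m_\la w\le C\la^{-4}w$, so $m_\la$ is bounded on $X$. Here $X'=L^1(w)$, and $w$ is not integrable on any cube. Hence $\f_{X'}\equiv\infty$.
\end{remark}

\begin{remark}
The constant $[X]$ is finite if and only if $m_\la$ is bounded on $X$ and $X'$ for some, or equivalently for all, $\la\in(0,1)$. Indeed, by Proposition \ref{elem}, Lemma \ref{two} and (\ref{KX}), both $\Phi_X(\la)$ and $\Phi_{X'}(\la)$ are at most $C_n[X]/\la$. In view of Proposition \ref{pow}, the converse follows from
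$$[X]\le2\Phi_X(1/3)\Phi_{X'}(1/3).$$
To prove this, let $c_j$ be the terms on the left of (\ref{bil}), and let $B:=\sum_jc_j$. Factor $\sum_jc_j|Q_j|^{-1}\chi_{Q_j}=uv$ by Theorem \ref{loz}. Put $u_j:=(u\chi_{Q_j})^*(|Q_j|/3)$, and define $v_j$ likewise. On at least a third of $Q_j$ we have both $u\le u_j$ and $v\le v_j$, so $c_j\le u_jv_j|Q_j|$. Thus $c_j^2\le\big(v_j\int_{Q_j}f_j\big)\big(u_j\int_{Q_j}g_j\big)$. By the Cauchy--Schwarz inequality, with $f:=\sum_jf_j$ and $g:=\sum_jg_j$,
$$B^2\le\int f\,m_{1/3}v\int g\,m_{1/3}u\le2B\,\Phi_X(1/3)\Phi_{X'}(1/3)\|f\|_X\|g\|_{X'}.$$
\end{remark}

\section{Proof of Theorem \ref{buck}}
Let $\cS=\bigcup_k\cS_k$ be a family constructed as in Section \ref{stop}, in which the children of each cube occupy at most half of it. Then
\begin{equation}\label{decay}
|Q\cap\Omega_{k+j}|\le2^{-j}|Q|,\quad Q\in\cS_k,\ j\ge0.
\end{equation}
We show that if only every $m$-th generation is kept, with $m$ of order $s[Y]^s$, then in an $s$-concave space $Y$ a sum over the cubes is controlled by the corresponding maximum.

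Concavity was used to produce decay along stopping generations by Lerner in \cite[Section 3]{L26b}, where the generations are also split into residue classes. The argument below does not need the boundedness of $M$ on~$Y$. It treats about $[Y]^s$ generations at once, and the factors $2^{-d_j/s}$ in it prevent a loss exponential in $s$.

\begin{lemma}\label{summax}
Let $1<s<\infty$, and let $Y$ be an $s$-concave Banach function space with $A:=[Y]<\infty$. Set $N:=\lceil16A^s\rceil$ and $m:=N\lceil s\rceil$. For $0\le i<m$ let $\cS^i:=\bigcup_{l\ge0}\cS_{i+lm}$. Then for all $b_Q\ge0$,
$$\Big\|\sum_{Q\in\cS^i}b_Q\chi_Q\Big\|_Y\le2\Big\|\max_{Q\in\cS^i}b_Q\chi_Q\Big\|_Y.$$
\end{lemma}

\begin{proof}
After discarding the first $i$ generations, we may assume that $i=0$. For $j\ge0$ define
$$H_j:=\max_{l\ge0}\max_{Q\in\cS_{lm}}b_Q\chi_{Q\cap\Omega_{lm+j}}.$$
Then $H_0=\max_{Q\in\cS^0}b_Q\chi_Q\in Y$ and $H_{j+1}\le H_j$. If $Q_0\supset\dots\supset Q_L$ are all the cubes of $\cS^0$ containing $x$, then $x\in\Omega_{Lm}$, and so $b_{Q_{L-l}}\le H_{lm}(x)$. Hence
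$$\sum_{Q\in\cS^0}b_Q\chi_Q\le\sum_{l\ge0}H_{lm}.$$
It therefore suffices to prove that
\begin{equation}\label{step}
\|H_{J+N}\|_Y^s\le\tfrac12\|H_J\|_Y^s,\quad J\ge0,
\end{equation}
because $\lceil s\rceil$ applications of (\ref{step}) give $\|H_{J+m}\|_Y\le\frac12\|H_J\|_Y$.

For $x\in\Omega_0$ let $\nu(x)$ be the largest $k$ with $x\in\Omega_k$, and let $d_j(x)\in\{0,\dots,m-1\}$ be the residue of $\nu(x)-j$ modulo $m$. Put $h_j:=2^{-d_j/s}H_j$ on $\Omega_0$ and $h_j:=0$ elsewhere. Since $N\le m$, the numbers $d_j(x)$, $J\le j<J+N$, are distinct. Thus
\begin{equation}\label{over}
\sum_{j=J}^{J+N-1}h_j^s\le2H_J^s.
\end{equation}

We claim that
\begin{equation}\label{rec}
\|H_j\|_Y^s\le4A^s\|h_j\|_Y^s.
\end{equation}
Fix $j$. For $P\in\cS_k$, where $k=lm+j$ and $l\ge0$, let $\beta_P:=b_Q$, where $Q$ is the cube of $\cS_{lm}$ containing $P$. Let also $G_P:=P\setminus\Omega_{k+m}$. Then $H_j=\max_P\beta_P\chi_P$, and the sets $G_P$ are pairwise disjoint.

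Consider the function $D:=\nu-k$ on $P$. By (\ref{decay}),
$$\av D_P=\sum_{a\ge1}\frac{|P\cap\Omega_{k+a}|}{|P|}\le1,$$
so $\av{2^{-D/s}}_P\ge2^{-1/s}$ by Jensen's inequality. We have $D=d_j$ on $G_P$. On $P\setminus G_P$, which has measure at most $2^{-m}|P|$, we have $D\ge1$. Therefore
$$\av{h_j\chi_{G_P}}_P\ge\beta_P\av{2^{-D/s}\chi_{G_P}}_P\ge2^{-1/s}(1-2^{-m})\beta_P\ge4^{-1/s}\beta_P.$$
In the last step we used that $(1-2^{-m})^s\ge1-m2^{-m}\ge\frac12$, since $s\le m$. Now (\ref{rec}) follows from (\ref{cond}) applied to the cubes $P$ and the functions $h_j\chi_{G_P}$.

Combining (\ref{rec}), the $s$-concavity of $Y$ and (\ref{over}), we obtain
$$N\|H_{J+N}\|_Y^s\le\sum_{j=J}^{J+N-1}\|H_j\|_Y^s\le4A^s\sum_{j=J}^{J+N-1}\|h_j\|_Y^s\le8A^s\|H_J\|_Y^s.$$
By the choice of $N$, this proves (\ref{step}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{buck}]
The lower bound is in Proposition \ref{elem}. Suppose that $A:=[X]<\infty$, and put $s:=r'$. Then $Y:=X'$ is $s$-concave and $[Y]=A\ge1$. The number $m$ from Lemma \ref{summax} satisfies $m\le34sA^s$.

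Let $0\le f\in X$, and let $\cF$ be a finite subset of a dyadic lattice. By Proposition \ref{elem}, $f\in L^1_{\rm loc}$. Apply the construction of Section \ref{stop} with $a_Q=\bar a_Q=\av f_Q$. Then (\ref{decay}) holds, and by (\ref{lin}),
$$\max_{Q\in\cF}\av f_Q\chi_Q\le2\sum_{i=0}^{m-1}f_i,\qquad f_i:=\sum_{Q\in\cS^i}\av f_Q\chi_{E_Q}.$$
For a bounded $g\ge0$ in $X'$, Lemma \ref{summax} and (\ref{cond}) give
\begin{align*}
\int f_ig&=\int f\sum_{Q\in\cS^i}\av{g\chi_{E_Q}}_Q\chi_Q\\
&\le2\|f\|_X\Big\|\max_{Q\in\cS^i}\av{g\chi_{E_Q}}_Q\chi_Q\Big\|_{X'}\le2A\|f\|_X\|g\|_{X'}.
\end{align*}
Hence $\|f_i\|_X\le2A\|f\|_X$. The functions $f_i$ are supported on pairwise disjoint sets. So, by $r$-convexity and since $1+s/r=s$,
$$\Big\|\max_{Q\in\cF}\av f_Q\chi_Q\Big\|_X\le4Am^{1/r}\|f\|_X\le136\,sA^s\|f\|_X.$$
An application of (\ref{dyad}) finishes the proof.
\end{proof}

\begin{remark}\label{sharp}
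As in \cite{B93}, sharpness is seen on power weights. Let $0<\delta<1/2$, $w(x):=|x|^{n(\delta-1)}$ and $Y:=L^s(w)$. Then $Y$ is $s$-concave, $Y'=L^{s'}(w^{1-s'})$ is $s'$-convex, and
$$[Y']^s=[w]_{A_s}\le[w]_{A_1}\le C_n/\delta.$$
The weighted weak type inequality of Fefferman and Stein \cite{FS71} gives
$$\int_{\{Mf>\alpha\}}w\le\frac{C_ns}{\delta\alpha}\int(|f|-\alpha/s')_+w.$$
Integrating against $s\alpha^{s-1}d\alpha$, we get $\|M\|_{Y\to Y}^s\le C_n(s')^s/\delta$.

On the other hand, let $\eta:=2\delta/s$. The function $f(x):=|x|^{n(\eta-1)}\chi_{\{|x|<1\}}$ belongs to $Y'$, and $Mf\ge c_n\eta^{-1}f$. Hence $\|M\|_{Y'\to Y'}\ge c_ns/\delta$, which tends to infinity as $\delta\to0$. Consequently,
$$\|M\|_{Y'\to Y'}\ge c_ns[Y']^s\quad\text{and}\quad\|M\|_{Y'\to Y'}\ge\frac{c_ns}{(s')^s}\|M\|_{Y\to Y}^s.$$
Since $(s')^s\le4$ for $s\ge2$, this proves the claims made after Corollary~\ref{dual}.
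\end{remark}

\section{Proof of Theorem \ref{ex}}
Put $\rho:=(p/q)'$ and $\theta_k:=2^{-k-3}$ for $k\ge0$. We construct sets $U_0\supset U_1\supset\dots$, where $U_k$ is a finite union of disjoint closed cubes of side length~$\ell_k$, called the $k$-cubes. Let $U_0:=[0,1]^n$. Given $U_k$, divide each $k$-cube into congruent cubes of side length $h_k:=\theta_k\ell_k$, called the $k$-cells. The $(k+1)$-cubes are the cubes $\theta_kS$, where $S$ runs over the $k$-cells. Thus $|U_{k+1}|=\theta_k^n|U_k|$, and for every $k$-cell $S$,
\begin{equation}\label{equi}
\frac{|S|}{|U_k|}=\frac{|S\cap U_K|}{|U_K|},\quad K\ge k.
\end{equation}
Define
$$w_k:=|U_k|^{-1/\rho}\chi_{U_k},\qquad w:=\sum_{k\ge1}w_k.$$
Then $\int w=\sum_{k\ge1}|U_k|^{q/p}<\infty$.

Clearly, $w\notin L^\rho$. The next lemma implies that $w$ nevertheless belongs to the John--Nirenberg space $JN_\rho$. The first function in $JN_\rho\setminus L^\rho$ was found by Dafni, Hyt\"onen, Korte and Yue \cite{DHKY18}, also by a construction of Cantor type.

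\begin{lemma}\label{jn}
There is $C=C(n,\rho)$ such that for every finite family $\cF$ of pairwise disjoint cubes,
$$\|(T_\cF w-w)_+\|_{L^\rho}\le C.$$
\end{lemma}

\begin{proof}
Let $V_k$ be the set of points of $U_k$ whose distance to the boundary of their $k$-cube is greater than $2h_k$. Then $|U_k\setminus V_k|\le4n\theta_k|U_k|$. For $k\ge1$ set
\begin{align*}
\cF_k&:=\{R\in\cF:\ell_R>h_{k-1}\},\\
\cG_k&:=\{R\in\cF:\ell_R\le h_{k-1},\ R\not\subset U_k,\ R\cap V_k\ne\emptyset\}.
\end{align*}
If $R\in\cF$ is in neither family, then $R\subset U_k$ or $R\cap V_k=\emptyset$. In the first case $\av{w_k}_R=w_k$ on $R$, and in the second $\av{w_k}_R=\av{w_k\chi_{U_k\setminus V_k}}_R$. Therefore $T_\cF w\le w+W_1+W_2+W_3$, where
\begin{gather*}
W_1:=\sum_{k\ge1}T_\cF(w_k\chi_{U_k\setminus V_k}),\qquad W_2:=\sum_{k\ge1}T_{\cF_k}w_k,\\
W_3:=\sum_{k\ge1}T_{\cG_k}(w_k\chi_{V_k}).
\end{gather*}
Since $T_\cF$ is a contraction on $L^\rho$, we have $\|W_1\|_{L^\rho}\le\sum_k(4n\theta_k)^{1/\rho}\le C$.

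If $R\in\cF_k$, then all $(k-1)$-cells meeting $R$ lie in $3R$, and so $|R\cap U_k|\le(3\theta_{k-1})^n|R|$. Hence
$$\|T_{\cF_k}w_k\|_{L^\rho}^\rho=\sum_{R\in\cF_k}\frac{|R\cap U_k|}{|U_k|}\Big(\frac{|R\cap U_k|}{|R|}\Big)^{\rho-1}\le(3\theta_{k-1})^{n(\rho-1)},$$
which gives $\|W_2\|_{L^\rho}\le C$.

Now let $R\in\cG_k$. This cube contains a point of $V_k$ and a point outside~$U_k$, so $2h_k<\ell_R\le h_{k-1}$. In particular, no cube belongs to two of the families $\cG_k$. Fix $K$ so large that $\cG_k$ is empty for $k>K$.

If $P$ is a $k$-cube and $R$ meets $P\cap V_k$, then all sides of the rectangle $R\cap P$ are at least $2h_k$. An interval of length $a\ge2h$ contains, up to endpoints, at least $\lfloor a/h\rfloor-1\ge a/(3h)$ intervals of any grid with step~$h$. Thus the $k$-cells contained in $R\cap P$ up to a null set have total measure at least $3^{-n}|R\cap P|$. Summing over such $P$ and using (\ref{equi}), we obtain
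$$|R|\av{w_k\chi_{V_k}}_R^\rho\le\frac{|R\cap V_k|}{|U_k|}\le3^n\frac{|R\cap U_K|}{|U_K|}.$$
The cubes of $\bigcup_k\cG_k$ are pairwise disjoint, and each occurs for one $k$ only. Hence $\|W_3\|_{L^\rho}^\rho\le3^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Equip $X=L^p\cap L^q(w)$ with the norm
$$\|f\|_X:=\big(\|f\|_{L^p}^q+\|f\|_{L^q(w)}^q\big)^{1/q}.$$
This is a Banach function space. It is $q$-convex by Minkowski's inequality with exponent $p/q$, and it is $p$-concave by the reverse Minkowski inequality with exponent $q/p$.

Let us check that $X\in A_{\rm strong}$. By the Fatou property it is enough to consider finite families $\cF$. Let $f\ge0$. We have $\|T_\cF f\|_{L^p}\le\|f\|_{L^p}$. By Jensen's inequality, the self-adjointness of $T_\cF$, H\"older's inequality and Lemma \ref{jn},
$$\int(T_\cF f)^qw\le\int f^q\,T_\cF w\le\int f^qw+C\|f\|_{L^p}^q.$$
Thus the operators $T_\cF$ are uniformly bounded on $X$.

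To see that $M$ is unbounded, for $k\ge1$ let $\Gamma_k$ be the union of the sets $2P\setminus P$ over all $k$-cubes $P$. Then $\Gamma_k\subset U_{k-1}\setminus U_k$ and $|\Gamma_k|=(2^n-1)|U_k|$. Put
$$f_N:=\sum_{k=1}^N|U_k|^{-1/p}\chi_{\Gamma_k}.$$
We have $\|f_N\|_{L^p}^p=(2^n-1)N$. On $\Gamma_k$,
$$w=\sum_{1\le j<k}|U_j|^{-1/\rho}\le C|U_{k-1}|^{-1/\rho}.$$
Since $1-q/p=1/\rho$, this gives
$$\int f_N^qw\le C\sum_{k=1}^N\Big(\frac{|U_k|}{|U_{k-1}|}\Big)^{1/\rho}=C\sum_{k=1}^N\theta_{k-1}^{n/\rho}\le C.$$
Hence $\|f_N\|_X\le CN^{1/p}$.

On the other hand, averaging over the cubes $2P$ shows that $Mf_N\ge\frac12|U_k|^{-1/p}$ on $U_k$ for $1\le k\le N$. Therefore
$$\|Mf_N\|_X^q\ge\sum_{k=1}^N\int(Mf_N)^qw_k\ge2^{-q}N.$$
As $q<p$, the ratio $\|Mf_N\|_X/\|f_N\|_X$ tends to infinity, and $M$ is unbounded on $X$.

Finally, $X'$ is $q'$-concave. If $M$ were bounded on $X'$, then by Corollary \ref{dual} it would be bounded on $X''=X$, a contradiction.
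\end{proof}

\end{document}
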